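\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\im}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Fm}{F_{\max}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\br}{\bm{r}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\be}{\bm{e}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bJ}{\bm{J}}

\begin{document}

\title{Optimal population transfer under local dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stimulated Raman adiabatic passage moves an excitation between two spins while hardly populating the spin that connects them. Here we find the highest efficiency that any pulses can reach when the connecting spin dephases at rate $\gamma$. The pulses have amplitude at most $\Omega$ and duration $T$, and their shapes, phases and detunings are arbitrary. We prove that as $\Omega T\to\infty$ the optimal efficiency and the optimal error are given, uniformly in $\gamma$, by a single function of $\Omega^2T/\gamma$. We obtain this function and the pulses that realize it exactly, in terms of elliptic integrals. Detuning brings no advantage in this limit. The optimal pulse order is counter-intuitive at high efficiency, but becomes intuitive under very strong dephasing, where the earlier analytic formula for this model exceeds what any pulse can achieve.
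\end{abstract}

\maketitle

\section{Introduction}

Moving population from one quantum state to another is a basic task in quantum optics and quantum information processing. Stimulated Raman adiabatic passage (STIRAP) is a standard way to do it~\cite{Gaubatz,RMP}. A pump field $\Omega_P$ couples the initial state $|1\rangle$ to an intermediate state $|2\rangle$, and a Stokes field $\Omega_S$ couples $|2\rangle$ to the target $|3\rangle$. When the mixing angle $\theta$, defined by $\tan\theta=\Omega_P/\Omega_S$, grows slowly from $0$ to $\pi/2$, the system follows the dark state $\cos\theta|1\rangle-\sin\theta|3\rangle$. This is the counter-intuitive pulse order.

Ivanov, Vitanov and Bergmann found that in the adiabatic limit dephasing acts through the coherence between $|1\rangle$ and $|3\rangle$~\cite{Ivanov}. Huang, Zhang and Guo then studied three spins of which only the middle one dephases, so that this coherence is not damped directly~\cite{Huang}. For sine-cosine pulses of amplitude $\Omega$ and duration $T$, and dephasing rate $\gamma$, they obtained the approximate efficiency
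\begin{align}\label{eq:old}
\rho_{33}(T)\approx\frac13+\frac23\,e^{-3\pi^2/(4\tau)},\qquad \tau=\frac{\Omega^2T}{2\gamma}.
\end{align}
Eq.~(\ref{eq:old}) concerns one pulse shape and comes with no error estimate. It leaves open how well the transfer can be done.

Exact optima are known for related models. Without noise, the fastest transfer uses the intuitive order~\cite{Boscain}, and resonant fields suffice~\cite{Charlot}. A decaying intermediate state has been treated in Refs.~\cite{Yuan,SP1,SP2}, and decay back into $|1\rangle$ and $|3\rangle$ in Ref.~\cite{SP3}. The closest result is that of Stefanatos and Paspalakis~\cite{SP1}. They eliminated a rapidly decaying level adiabatically and showed that, among real resonant pulses, the best $\theta(t)$ is linear with equal jumps at the two ends. Optimal schedules are also known for dephasing in a moving eigenbasis~\cite{Avron,Lewalle}. These solutions do not cover local dephasing, where population that reaches $|2\rangle$ stays in the system and can be transferred later.

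Here we solve the optimization problem for the model of Ref.~\cite{Huang}. Let $\Fm$ be the supremum of the efficiency over all pulses of amplitude at most $\Omega$, with arbitrary phases and detunings. We prove that
\begin{align}\label{eq:main}
\frac{\Fm}{\Fs(\tau)}\to1\quad\text{and}\quad\frac{1-\Fm}{1-\Fs(\tau)}\to1
\qquad\text{as }\Omega T\to\infty,\text{ uniformly in }\gamma>0,
\end{align}
and we determine the function $\Fs$ exactly for all $\tau$, in Eqs.~(\ref{eq:three}) and (\ref{eq:F}). Its limiting forms are
\begin{align}\label{eq:limits}
\Fs(\tau)=\frac13+\frac23\,e^{-3\pi^2/[4(\tau+2)]}+O(\tau^{-3})\quad(\tau\to\infty),\qquad
\Fs(\tau)=\frac{\tau^2}{1-e^{-4}}+O(\tau^3)\quad(\tau\to0).
\end{align}
The leading error $\pi^2/(2\tau)$ at large $\tau$ already appears in Eq.~(\ref{eq:old}) and, for decay, in Ref.~\cite{SP1}. The new results are the whole optimal curve, the pulses that realize it, and the proof that no other control does better. Sec.~\ref{sec:model} sets up the problem, Sec.~\ref{sec:results} derives the results and discusses them, and Sec.~\ref{sec:conclusion} concludes.

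\section{Model}\label{sec:model}

Three spins share one excitation, and $|j\rangle$ is the state in which spin $j$ holds it. The system starts in $|1\rangle$ and obeys
\begin{align}\label{eq:lindblad}
\frac{d\hat\rho}{dt}=-\im[\hat H,\hat\rho]+\gamma\left(\hat\sigma_2^z\hat\rho\,\hat\sigma_2^z-\hat\rho\right),\qquad
\hat H=\sum_{j=1}^3\Delta_j(t)|j\rangle\langle j|+\big(\Omega_P(t)|1\rangle\langle2|+\Omega_S(t)|3\rangle\langle2|+{\rm H.c.}\big).
\end{align}
The detunings $\Delta_j$ are any real integrable functions. The Rabi frequencies are any complex measurable functions with $|\Omega_P|^2+|\Omega_S|^2\le\Omega^2$. The efficiency is $F=\rho_{33}(T)$.

A diagonal unitary moves the detunings into the phases of the fields without changing the populations or the dissipator, so we set $\Delta_j=0$. In the ordered basis $(|1\rangle,-|3\rangle,|2\rangle)$ we write
\begin{align}
\hat H=\begin{bmatrix}0&u\\u^\dagger&0\end{bmatrix},\qquad
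\hat\rho=\begin{bmatrix}\varrho&\im c\\-\im c^\dagger&p\end{bmatrix},\qquad
u=\begin{bmatrix}\Omega_P\\-\Omega_S\end{bmatrix},
\end{align}
where $\varrho$ is a $2\times2$ block and $p=\rho_{22}$. With $A=\varrho-p\openone$, Eq.~(\ref{eq:lindblad}) becomes
\begin{align}\label{eq:exact}
\frac{d\varrho}{dt}=-(uc^\dagger+cu^\dagger),\qquad
\frac{dp}{dt}=u^\dagger c+c^\dagger u,\qquad
\frac{dc}{dt}=Au-2\gamma c.
\end{align}
We expand $A=(m+\br\cdot\bm\sigma)/2$ in Pauli matrices. Then $m=1-3p$, and $\br$ is the Bloch vector of $\varrho$. For $X=(m,\br)$ we use the inner product $\langle X,X'\rangle=mm'/3+\br\cdot\br'$. The initial state is $X=(1,\hat{\bm z})$, and
\begin{align}\label{eq:eff}
\rho_{33}=\frac13+\frac m6-\frac{r_z}2=\frac13+\frac12\langle X_f,X\rangle,\qquad X_f=(1,-\hat{\bm z}).
\end{align}

\section{Results and discussions}\label{sec:results}

\emph{Reduction for arbitrary pulses.}
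We cannot simply set $dc/dt=0$, because the pulses may oscillate on the time scale $1/\gamma$. Instead we introduce the filtered field $f$, with $df/dt=2\gamma(u-f)$ and $f(0)=0$, so that $|f|\le\Omega$. Let $\varepsilon=\Omega/\gamma$. We assume $\Omega T\ge2$, which means $\tau\ge\varepsilon$, and for the moment $\varepsilon\le1$.

Since $\|A\|\le1$, Eq.~(\ref{eq:exact}) gives $|c|\le\varepsilon/2$ and $\|dA/dt\|\le2\Omega\varepsilon$. The difference $c_1=c-Af/(2\gamma)$ obeys $dc_1/dt=-2\gamma c_1-(dA/dt)f/(2\gamma)$, so $|c_1|\le\varepsilon^3/2$. From now on a dot is a derivative with respect to $s=\Omega^2t/(2\gamma)\in[0,\tau]$. We have
\begin{align}\label{eq:K}
\dot\varrho=-(KA+AK^\dagger)+O(\varepsilon^2),\qquad \dot p=-\tr\dot\varrho,\qquad K=uf^\dagger/\Omega^2,\qquad\|K\|\le1.
\end{align}

Divide $[0,\tau]$ into $\lceil\tau/\varepsilon\rceil$ equal windows. Let $u_I$ be the field restricted to a window $I$, and $f_I$ its filtered version. Inside $I$, the difference $f-f_I$ decays at rate $2\gamma$ from a size at most $\Omega$. Replacing $f$ by $f_I$ therefore changes $\int_IK\,ds$ by at most $\varepsilon^2/4$. By Parseval's identity,
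\begin{align}
\int u_If_I^\dagger\,dt=\int\frac{d\omega}{2\pi}\,\frac{2\gamma}{2\gamma-\im\omega}\,\tilde u_I(\omega)\tilde u_I(\omega)^\dagger,
\qquad\int\frac{d\omega}{2\pi}|\tilde u_I|^2=\int|u_I|^2dt .
\end{align}
Hence the window average of $uf_I^\dagger/\Omega^2$ lies in the convex hull of the matrices $(n-\im\kappa)(1-\be\cdot\bm\sigma)/2$, with $|\be|=1$, $0\le n\le1$ and $\kappa^2=n(1-n)$. For such a matrix the leading part of Eq.~(\ref{eq:K}) is $\dot X=\Lop X$, namely
\begin{align}\label{eq:red}
\dot m=3n(\be\cdot\br-m),\qquad\dot\br=n(m\be-\br)+\kappa\,\be\times\br .
\end{align}
Real resonant pulses $\Omega_P=\Omega\sin\theta$, $\Omega_S=\Omega\cos\theta$ correspond to $n=1$ and $\be=(\sin2\theta,0,\cos2\theta)$. The values $n<1$ describe detuning or fast modulation.

We define $\Fs(\tau)$ as the largest value of Eq.~(\ref{eq:eff}) at $s=\tau$, when $\Lop(s)$ ranges over the convex hull of the generators (\ref{eq:red}). It is nondecreasing because $\Lop=0$ is allowed. These generators are contractive, since $\langle X,\Lop X\rangle=-n|\br-m\be|^2$. Replacing $K$ by the average above costs $O(\varepsilon^2)$ per window, and by contractivity these errors at most add. Every pulse therefore satisfies
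\begin{align}\label{eq:upper}
F\le\Fs(\tau)+O(\varepsilon\tau),
\end{align}
with an absolute constant. For $\varepsilon>1$ this is trivial, since then $\varepsilon\tau>1$.

Conversely, take a real resonant pulse whose angle $\theta$ has total variation $V$. Then $\int|f-u|\,dt\le\Omega(1+V)/(2\gamma)$, and Eq.~(\ref{eq:red}) gives its efficiency up to $O[\varepsilon^2(1+V+\tau)]$. We will find that $\Fs$ is attained by such a pulse with $V\le3\pi/2$. As $\varepsilon\tau=2\tau^2/(\Omega T)$, this will give an absolute constant $C_0$ such that
\begin{align}\label{eq:bound}
|\Fm-\Fs(\tau)|\le C_0\,\frac{\tau^2}{\Omega T}\qquad\text{for all }\gamma>0\text{ and }\Omega T\ge2 .
\end{align}

\emph{The maximum principle.}
The set of generators is compact and convex, so Filippov's theorem provides an optimal trajectory. Pontryagin's principle then says the following~\cite{Agrachev}. Let $Y=(\mu,\bl)$ solve the adjoint equation
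\begin{align}\label{eq:adj}
-\dot\mu=3n(\be\cdot\bl-\mu),\qquad-\dot\bl=n(\mu\be-\bl)-\kappa\,\be\times\bl,\qquad Y(\tau)=X_f .
\end{align}
Then at almost every time the generator maximizes $\langle Y,\Lop X\rangle$, and the maximum $h\ge0$ is constant. If the generator is a convex combination, each of its components is a maximizer, and the equations of motion are averaged accordingly.

The map $(m,\be,\kappa)\to(-m,-\be,-\kappa)$ is a symmetry of Eq.~(\ref{eq:red}). Thus $(|m|,\br)$ is also a trajectory, and its efficiency is no smaller. We therefore take $m\ge0$. With $r=|\br|$ and $\lambda=|\bl|$, define
\begin{align}
\bw=m\bl+\mu\br,\qquad\bJ=\br\times\bl,\qquad C=\br\cdot\bl,\qquad D=C+m\mu,\qquad U=r^2-m^2,\qquad\tilde U=\lambda^2-\mu^2,
\end{align}
and $W=|\bw|$, $J=|\bJ|$. Then
\begin{align}\label{eq:ham}
\langle Y,\Lop X\rangle=\be\cdot(n\bw+\kappa\bJ)-nD,\qquad W^2=D^2+J^2-U\tilde U .
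\end{align}
The number $g=\langle Y,X\rangle=C+m\mu/3$ is conserved, and $\Fs=1/3+g/2$. The vector $\bJ$ is also conserved, because its derivative is the first variation of $\langle Y,\Lop X\rangle$ under a rotation of $\be$, which vanishes at a maximum.

Eqs.~(\ref{eq:red}) and (\ref{eq:adj}) give
\begin{align}\label{eq:U}
\dot U=n\left(2|\br-m\be|^2-4U\right),\qquad-\dot{\tilde U}=n\left(2|\bl-\mu\be|^2-4\tilde U\right),\qquad U(0)=\tilde U(\tau)=0 .
\end{align}
So $U,\tilde U\ge0$, and $r,\lambda>0$ because $X$ and $Y$ never vanish. Moreover $U$ vanishes only on an initial interval, on which $X$ is constant. Likewise $\tilde U$ vanishes only on a final interval, on which $Y$ is constant. These intervals are disjoint. Otherwise $g=\langle X_f,X(0)\rangle$ and $\Fs=0$, although a pump pulse followed by a Stokes pulse transfers some population.

Put $Z=(U\tilde U)^{1/2}$. Since $\bw\perp\bJ$, maximizing Eq.~(\ref{eq:ham}) over $\be$ shows that
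\begin{align}\label{eq:n}
\sqrt{n^2(D^2-Z^2)+nJ^2}\le h+nD\qquad(0\le n\le1),
\end{align}
with equality exactly at the maximizers. Suppose $h=0$. Then small $n$ forces $J=0$, and $n=0$ is the only maximizer wherever $Z>0$. So $U$ could not leave zero between the two intervals, which is a contradiction.

Hence $h>0$. Neither $X$ nor $Y$ can then be constant on an interval, so $Z>0$ on $(0,\tau)$. Squaring Eq.~(\ref{eq:n}) gives
\begin{align}\label{eq:nopt}
J^2-2hD=\min_{0<n\le1}\left(\frac{h^2}n+nZ^2\right),\qquad n=\min\left(1,\frac hZ\right).
\end{align}

\emph{The case $J=0$.}
Here the maximized Hamiltonian is $n(W-D)$, so $n=1$. At $s=\tau$ the vector $\br$ lies on the $z$ axis, and Eq.~(\ref{eq:nopt}) gives $m-r_z=D=-h/2$. Thus $r_z=r$ and $\Fs=1/3-(3r-m)/6$. With $q=m/r\in[0,1]$ and $e_\parallel=\be\cdot\br/r\in[-1,1]$ we have
\begin{align}
\dot q=(3-q^2)e_\parallel-2q,\qquad\frac d{ds}\ln(3r^2-m^2)=-6\,\frac{1-q^2}{3-q^2}.
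\end{align}
For a given $q(\tau)$, the final value of $3r-m$ is therefore smallest when $q(s)$ is as small as possible at every time. That is achieved in three steps: the pump alone for a time $s_1$, equal fields for a time $s_2$ while $q=0$, and the Stokes field alone for a time $s_3$.

If $s_2=0$, the efficiency is $(1-e^{-4s_1})(1-e^{-4s_3})/4$. If $s_2>0$, then $s_1=\frac14\ln3$ and the efficiency is $1/3-(1+e^{-4s_3})e^{-s_2}/6$. Optimizing the durations gives
\begin{align}\label{eq:F0}
F_0(\tau)=\begin{cases}\frac14(1-e^{-2\tau})^2,&\tau\le\frac12\ln3,\\[2pt]\frac13-\frac{2\sqrt3}9\,e^{-\tau},&\tau\ge\frac12\ln3 .\end{cases}
\end{align}
So $J=0$ implies $\Fs=F_0<1/3$, and in every case $\Fs\ge F_0$.

\emph{Detuning does not help.}
Now let $J>0$. The maximizers have $\be=(n\bw+\kappa\bJ)/S$, where $S=h+nD=|n\bw+\kappa\bJ|$. We have $S>0$: this is clear if $n<1$, and for $n=1$ Eq.~(\ref{eq:nopt}) gives $2hS=J^2+h^2-Z^2\ge J^2$. It follows that
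\begin{align}
\dot m=3n\left[\frac{n(mC+\mu r^2)}S-m\right],\qquad-\dot\mu=3n\left[\frac{n(\mu C+m\lambda^2)}S-\mu\right].
\end{align}
This is a linear system for $(m,\mu)$ with continuous coefficients, so $m$ and $\mu$ never vanish together. A zero of $m$ would thus be a transversal crossing, upward if it occurs at $s=\tau$. This contradicts $m\ge0$, so $m>0$. Then $\mu$ can cross zero only downward, and $\mu(\tau)=1$ gives $\mu>0$.

Let $v=U/r^2$ and $\tilde v=\tilde U/\lambda^2$, which lie in $(0,1)$ for $0<s<\tau$. Using $m\,\br\cdot\bw=r^2D-UC$, we find $\dot r/r=-n(h+nvC)/S$ and
\begin{align}\label{eq:v}
\dot v=n\left[-6v+(4+2v)\frac{h+nvC}S\right],\qquad
\frac d{ds}\ln Z^2=\frac{4nh}S\left(\frac1v-\frac1{\tilde v}\right).
\end{align}
The first equation also holds for $\tilde v$, with time reversed.

Since $Z$ vanishes at both ends, it has an interior maximum. There $v=\tilde v$, and hence $\dot{\tilde v}=-\dot v$. We must have $\dot v\ge0$, since otherwise $Z$ would go on growing. At this point $D=C+r\lambda(1-v)$, so $\dot v\ge0$ is equivalent to
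\begin{align}
(1-v)\left[2h-nv(C+3r\lambda)\right]\ge0 .
\end{align}
Because $J>0$, we have $C>-r\lambda$, and so $nZ=nvr\lambda<h$. By Eq.~(\ref{eq:nopt}) this excludes $Z\ge h$. Therefore $Z<h$ and $n=1$ at all times: the optimal control is resonant and uses the full amplitude.

\emph{The optimal pulses.}
We rotate about $\hat{\bm z}$ so that $\bJ=J\hat{\bm y}$. Then all motion is in the $xz$ plane, $\be=\bw/W$, and $W=h+D$. With $a=g+h$, Eq.~(\ref{eq:nopt}) and the definition of $g$ give
\begin{align}\label{eq:rel}
W=W_0-\frac{Z^2}{2h},\qquad W_0=\frac{h^2+J^2}{2h},\qquad m\mu=\frac32(W-a),\qquad C=\frac{3a-2h-W}2 .
\end{align}
The equations of motion yield $\dot\bw=3\bJ\times\be+2(\mu\br-m\bl)$. Its component along $\be$ gives $W\dot W=2(\mu^2r^2-m^2\lambda^2)$. We square this and use $(\mu^2r^2-m^2\lambda^2)^2=W^4-4m\mu CW^2-4m^2\mu^2J^2$. Together with the transverse component, this gives
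\begin{align}\label{eq:pulse}
W^2\dot W^2=4Q(W),\qquad\dot\theta=\frac{3J(2a-W)}{2W^2},
\end{align}
where $Q$ is the quartic
\begin{align}\label{eq:Q}
Q(W)=W^2(2W-3a)^2+6hW^2(W-a)-9J^2(W-a)^2 .
\end{align}
Eqs.~(\ref{eq:red}) and (\ref{eq:adj}) also give
\begin{align}\label{eq:scale}
\frac d{ds}\ln\frac m\mu=\frac{3W}{m\mu}-6=\frac{2(3a-2W)}{W-a}.
\end{align}

By Eq.~(\ref{eq:rel}), $W=W_0$ at the two ends and $W<W_0$ in between. Initially $W_0\dot W=-2\tilde U(0)<0$. The solution is analytic, so $W$ falls to the largest zero $W_1$ of $Q$ below $W_0$, turns there, and returns once. The $(x,z)$ components of $\bw$ are $(J,W_0-h)$ at $s=0$ and $(J,h-W_0)$ at $s=\tau$. Thus $\theta$ starts at $\theta_0=\arctan(h/J)$ and ends at $\pi/2-\theta_0$, modulo $\pi$.

There is no additional winding. The polar angle $\psi$ of $\br$ obeys $\dot\psi=q^2J/W>0$. If it reached $\pi$ before the end, we could rotate the rest of the trajectory by $\pi$ about $\hat{\bm z}$. This would give an optimal trajectory with $J>0$ and a corner, whereas all such trajectories are smooth. So $\psi\le\pi$. The polar angle of $\bl$ also increases, at the rate $\mu^2J/(\lambda^2W)$, and it exceeds $\psi$ by less than $\pi$, so it ends at $\pi$. As $\bw$ lies between $\br$ and $\bl$, we get $0<\theta<\pi/2$. Since $\dot\theta$ changes sign at most twice, $V\le3\pi/2$, as required for Eq.~(\ref{eq:bound}).

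We now integrate Eqs.~(\ref{eq:pulse}) and (\ref{eq:scale}), using $m(0)=\mu(\tau)=1$:
\begin{subequations}\label{eq:three}
\begin{align}
\tau&=\int_{W_1}^{W_0}\frac{W\,dW}{\sqrt{Q(W)}},\label{eq:3a}\\
\frac\pi2-2\arctan\frac hJ&=\frac{3J}2\int_{W_1}^{W_0}\frac{(2a-W)\,dW}{W\sqrt{Q(W)}},\label{eq:3b}\\
\ln\frac{3(W_0-a)}2&=\int_{W_1}^{W_0}\frac{W(3a-2W)\,dW}{(W-a)\sqrt{Q(W)}}.\label{eq:3c}
\end{align}
\end{subequations}
These are three equations for $(a,h,J)$ in terms of elliptic integrals. We call a solution \emph{admissible} if
\begin{align}\label{eq:adm}
h>0,\qquad J>0,\qquad W_0>W_1>\max(a,0),\qquad W_0(3a-2W_0)+3h(W_0-a)>0 .
\end{align}
The last expression equals $\tilde U(0)$, so an optimal trajectory with $J>0$ gives an admissible solution.

Conversely, every admissible solution gives a pulse of efficiency $1/3+(a-h)/2$. Start from $\mu(0)=3(W_0-a)/2$ and $\bl(0)=(J,0,W_0-h-\mu(0))$, and integrate Eqs.~(\ref{eq:red}) and (\ref{eq:adj}) with $n=1$ and $\be=\bw/W$. This flow conserves $g$, $\bJ$ and $h=W-D$, so Eqs.~(\ref{eq:rel})--(\ref{eq:scale}) hold, and $m,\mu>0$ throughout. By Eq.~(\ref{eq:3a}), $W$ first returns to $W_0$ at $s=\tau$. There $U>0$ and $Z=0$, so $\lambda=\mu$, and $\bl$ is ahead of $\be$ by the angle $2\theta_0$. Eq.~(\ref{eq:3c}) gives $\mu(\tau)=1$, and Eq.~(\ref{eq:3b}) gives $\bl(\tau)=-\hat{\bm z}$ with no extra winding. Hence $Y(\tau)=X_f$, and the efficiency is $1/3+g/2$.

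We have thus obtained the exact optimum for every $\tau>0$:
\begin{align}\label{eq:F}
\boxed{\ \Fs(\tau)=\max\left\{F_0(\tau),\ \ \frac13+\frac{a-h}2\ \text{ over the admissible solutions of Eqs.~(\ref{eq:three})}\right\}.\ }
\end{align}
The pulse belonging to a solution is $\Omega_P=\Omega\sin\theta$, $\Omega_S=\Omega\cos\theta$, where $\theta$ follows Eq.~(\ref{eq:pulse}) from $W=W_0$ and $\theta=\theta_0$.

\emph{Uniqueness.}
We next show that at most one admissible solution has $a>h$. The argument is a concavity test of Arrow's type~\cite{Arrow} in the variable $y=q^2$. Squared variables have been used to expose convexity in other dissipative control problems~\cite{SK}.

Fix a solution with $g=a-h>0$, and let $b(s)=\mu r^2/(3m)>0$ along it. On any planar resonant trajectory with $m>0$, let $\beta$ be the angle from $\br$ to $\be$. Then
\begin{align}\label{eq:polar}
\dot r/r=q\cos\beta-1,\qquad\dot q=(3-q^2)\cos\beta-2q,\qquad\dot\psi=q\sin\beta .
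\end{align}
The function $\Phi=g\ln r+J\psi+by/2$ therefore satisfies
\begin{align}\label{eq:Phi}
\dot\Phi\le\sqrt{R(y)}-g-2by+\tfrac12\dot by,\qquad R(y)=y(B^2+J^2),\qquad B=g+b(3-y).
\end{align}
The right-hand side is concave in $y\in[0,1]$, because $R''=2b(3by-2g-6b)<0$.

On the fixed solution, the components of $\bw$ along and across $\br$ are $qB$ and $qJ$. So Eq.~(\ref{eq:Phi}) is an equality there, and $R=W^2$. On this solution we also have
\begin{align}
\frac{\dot b}2=2b-\frac W{2y}+\frac{byB}W,\qquad\frac{d\sqrt R}{dy}=\frac W{2y}-\frac{byB}W,
\end{align}
so the right-hand side of Eq.~(\ref{eq:Phi}) is stationary in $y$. The fixed solution thus maximizes $\dot\Phi$ at each time, and hence maximizes $\Phi(\tau)$.

At the final time, any trajectory has $6F-2=rG$ with $G=\sqrt y-3\cos\psi$. The region $G>0$, $0<y\le1$, $0\le\psi\le\pi$ is convex, since its boundary $\psi=\frac12\arccos(2y/9-1)$ is a convex function. In this region $\ln G$ is strictly concave. Indeed, minus $G^2$ times its Hessian in $(y,\psi)$ has diagonal entry $9-3q\cos\psi>0$ and determinant $G(9-6q\cos\psi)/(4q^3)>0$.

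At the end point of the fixed solution, the gradient of $g\ln(rG)$ with respect to $(\ln r,y,\psi)$ is $(g,b/2,J)$, which is the gradient of $\Phi$. A second admissible solution with $g'>0$ therefore obeys
\begin{align}
g\ln(g'/g)\le\Phi'(\tau)-\Phi(\tau)\le0,
\end{align}
where $\Phi'$ is the value of $\Phi$ on the second solution. Exchanging the two solutions gives $g=g'$. Strict concavity then forces equal end points, and the end point determines $(a,h,J)$.

Consequently, \emph{whenever $\Fs>1/3$, exactly one admissible solution has $a>h$, and it is the global optimum}. This covers at least all $\tau\ge\ln12$, since the constant angle $\theta=\pi/4$ already gives $3/8+e^{-4\tau}/8-e^{-\tau}/2$. For $\Fs\le1/3$, Eq.~(\ref{eq:F}) still holds, but we do not claim uniqueness.

\emph{Validity for all dephasing strengths.}
Eq.~(\ref{eq:bound}) controls bounded $\tau$. To prove Eq.~(\ref{eq:main}) we return to the full master equation and show that
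\begin{align}\label{eq:large}
2\tau(1-\Fm)\to\pi^2\qquad\text{as }\min(\tau,\Omega T)\to\infty .
\end{align}

For the lower bound on the error, take any pulse with $\eta=1-F\le\pi^2/(2\tau)$. The purity decreases at the rate $8\gamma|c|^2$ and ends above $1-2\eta$. Therefore
\begin{align}
\int_0^T|c|^2dt\le\frac\eta{4\gamma},\qquad\det\varrho+p(1-p)-|c|^2=\frac{1-\tr\hat\rho^2}2\le\eta\quad\text{at all times}.
\end{align}
Positivity gives $|c|^2\le p(1-p)$ and $\det\varrho\ge0$. Hence $\det\varrho\le\eta$ and $|c|^2\ge p(1-p)-\eta$. Using $|dp/dt|\le2\Omega|c|$, we get
\begin{align}
\int_0^{\max p}\sqrt{[p(1-p)-\eta]_+}\,dp\le2\Omega\int_0^T|c|^2dt\le\frac{\pi^2}{2\Omega T}.
\end{align}
So $\max p\to0$, and $r^2=(1-p)^2-4\det\varrho\to1$ uniformly in time. The Bloch vector thus stays near the unit sphere while moving from $\hat{\bm z}$ to a point near $-\hat{\bm z}$, and its path has length at least $\pi-o(1)$. Since $|d\br/dt|\le2\Omega|c|$, the Cauchy--Schwarz inequality gives $[\pi-o(1)]^2\le4\Omega^2T\int|c|^2dt\le2\tau\eta$.

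For the upper bound, note that the dissipator can be written with the jump operator $2\sqrt\gamma|2\rangle\langle2|$. Dropping the jump terms, which are positive, gives $\hat\rho\ge|\phi\rangle\langle\phi|$, where $\phi$ evolves under $\hat H-2\im\gamma|2\rangle\langle2|$. Write $\phi=N(\cos\alpha\cos\varphi,\cos\alpha\sin\varphi,-\im\sin\alpha)$ and $u=u_\parallel(\cos\varphi,\sin\varphi)+u_\perp(\sin\varphi,-\cos\varphi)$. Then
\begin{align}
\frac{d\alpha}{dt}=u_\parallel-\gamma\sin2\alpha,\qquad\frac{d\varphi}{dt}=u_\perp\tan\alpha,\qquad\frac{d\ln N}{dt}=-2\gamma\sin^2\alpha .
\end{align}
Fix $0<\delta<1/2$. Let $\alpha$ rise linearly for a time $\delta T$ to $\alpha_0=\pi/[2(1-\delta)^2\Omega T]$, stay there, and fall linearly to zero during the last $\delta T$. A constant $u_\perp\le(1-\delta)\Omega$ then gives $\varphi(T)=\pi/2$. Also $|u_\parallel|\le\alpha_0/(\delta T)+2\gamma\alpha_0=o(\Omega)$, so the pulse eventually obeys the amplitude bound. Its error is at most $4\gamma T\alpha_0^2=\pi^2/[2\tau(1-\delta)^4]$. Letting $\delta\to0$ proves Eq.~(\ref{eq:large}).

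Taking $\Omega T\gg\tau^3$ in Eqs.~(\ref{eq:bound}) and (\ref{eq:large}) shows that $2\tau(1-\Fs)\to\pi^2$. Both ratios in Eq.~(\ref{eq:main}) are therefore as close to $1$ as we like once $\tau$ and $\Omega T$ exceed some $\tau_1$. For $\tau\le\tau_1$ they tend to $1$ by Eq.~(\ref{eq:bound}), because $\Fs\ge(1-e^{-2\tau})^2/4$ and $1-\Fs(\tau)\ge1-\Fs(\tau_1)>0$. This proves Eq.~(\ref{eq:main}).

\emph{Limiting forms.}
As $\tau\to\infty$ we have $g\to4/3$. Since $m\le r\le1$ and $\mu\le\lambda\le1$, the quantities $m,r,\mu,\lambda,C$ all tend to $1$ uniformly, and $W\to2$. Then $\psi(\tau)\le\pi$ gives $J=O(\tau^{-1})$, and $h=J^2/(2W_0-h)=O(\tau^{-2})$. Eq.~(\ref{eq:v}) gives $\dot v\le3(h-v)$ for large $\tau$, so $1-q=O(\tau^{-2})$. Also $0\le W_0-W\le h/2$, because $Z<h$.

It follows from $\sin\beta=qJ/W$ that $\beta=2\theta_0+O(\tau^{-3})$ throughout. The relations $\dot\psi=q\sin\beta$ and $\pi-\psi(\tau)=\beta(\tau)+2\theta_0$ then give $2\theta_0=\pi/(\tau+2)+O(\tau^{-3})$. We insert this into the identities
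\begin{align}\label{eq:N}
\frac d{ds}\ln(3r+m)=-3(1-\cos\beta)\frac{1+q}{3+q},\qquad6F-2=(3r+m)\left[1-\frac{3(1+\cos\psi)}{3+q}\right]_{s=\tau}.
\end{align}
The result is $\ln(3g/4)=-3\theta_0^2(\tau+2)+O(\tau^{-3})$, which is the first form in Eq.~(\ref{eq:limits}).

For small $\tau$, a planar resonant pulse obeys $2\dot\rho_{33}=(1+e_z)(r_z-m)+e_xr_x$. Up to $O(\tau^2)$, we have $r_z-m=2\int_0^s(1-e_z)\,ds'$ and $r_x=\int_0^se_x\,ds'$. With $\xi=s/\tau-1/2$ and integrals over $|\xi|\le1/2$,
\begin{align}\label{eq:small}
\frac F{\tau^2}=\frac12+2\int\xi e_z\,d\xi-\frac12\left(\int e_z\,d\xi\right)^2+\frac14\left(\int e_x\,d\xi\right)^2+O(\tau).
\end{align}
Write the last square term as $\max_k(2k\int e_x\,d\xi-4k^2)$. For fixed $k$, the best choice is $(e_x,e_z)\propto(k,\xi)$, which also makes $\int e_z\,d\xi$ vanish. It remains to maximize $1/2+2\int\sqrt{\xi^2+k^2}\,d\xi-4k^2$. The maximum is at $1/(2|k|)=\sinh2$ and equals $(1+\coth2)/2=1/(1-e^{-4})$. This is the second form in Eq.~(\ref{eq:limits}).

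\emph{Implications.}
First, Eq.~(\ref{eq:main}) turns the dephasing condition of Ref.~\cite{Huang} into a necessary and sufficient one. For $\Omega T\to\infty$, complete transfer is possible if and only if $\Omega^2T/\gamma\to\infty$, whatever pulses are used.

Second, the plateau at $1/3$ in Eq.~(\ref{eq:old}) does not exist. For small $\tau$ the Zeno effect limits every pulse to about $1.02\,\tau^2$. By Eq.~(\ref{eq:small}), the sine-cosine pulses reach only $(1/2-3/\pi^2)\tau^2\approx0.196\,\tau^2$, so the optimum is more than five times larger. It is also more than four times the optimum $\tau^2/4$ of the decay model with the same damping of the coherences~\cite{SP1}.

Third, the pulse order depends on the noise. By Eqs.~(\ref{eq:rel}) and (\ref{eq:pulse}), $\dot\theta$ has the sign of $a-2m\mu/3$, where $0<m\mu\le1$. If $\Fs\ge2/3$, then $a>2/3$ and the order is counter-intuitive throughout. As $\tau\to0$, we have $\Fs>F_0$, $h\to0$ and $a\to-2/3$, so the order is intuitive throughout. This reversal has no counterpart in the decay model, whose optimal angle always increases~\cite{SP1}. The offsets $\theta_0$ at the two ends, on the other hand, are shared with Refs.~\cite{SP1,Lewalle}.

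\section{Conclusion}\label{sec:conclusion}

We have determined the best possible population transfer through a spin with Markovian dephasing, in the limit of large pulse area and for every dephasing strength. The optimum over all amplitude-bounded pulses, including detuned and rapidly modulated ones, is the function $\Fs(\Omega^2T/2\gamma)$ of Eq.~(\ref{eq:F}). It is realized by real resonant pulses, and above efficiency $1/3$ it is given by the unique admissible solution of Eqs.~(\ref{eq:three}) with $a>h$. The optimal order changes from intuitive to counter-intuitive as the dephasing weakens. At finite pulse area, Eq.~(\ref{eq:bound}) bounds the deviation from $\Fs$, and the exact optimum there remains open.

\end{document}
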